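\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm d}
\newcommand{\nb}{\bar n}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Spin saturation and the reversal of thermal amplification in spin--cavity squared commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Holstein--Primakoff (HP) limit, the squared commutators of a spin--cavity system with a thermal colored reservoir factor into a retarded coefficient $\kappa_{ij}$ and a covariance $V_{ii}$. We determine them for $N$ spins, with error bounds, at arbitrary couplings, temperature and bath memory. Without an exponential instability, the HP formulas hold up to times that grow as a power of $N$, with an error of order $1/N$ up to logarithms at logarithmic times. With an instability of rate $\lambda$, we obtain all multi-time quadrature correlators, in any time order, through and past the time $\ln N/(2\lambda)$ at which the HP approximation fails. For a single unstable mode the product form survives:
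$C_{r_i,r_j}\simeq\kappa_{ij}^2\cF_1(V_{ii}/N)$ and
$C_{r_i^2,r_j}\simeq4\kappa_{ij}^2V_{ii}\cF_2(V_{ii}/N)$,
with saturation functions that do not depend on $N$ or on temperature. Both signals change their growth rate from $2\lambda$ to $\lambda$. The effect of temperature changes sign as well. If heating multiplies the quadratic signal by $\Theta>1$ before saturation, then it divides both the linear and the quadratic signal by $\sqrt\Theta$ afterwards. For the Dicke coupling we give $\Theta$ in closed form and show that it decreases with the bath-memory time.
\end{abstract}

\maketitle

\section{Introduction}

A squared commutator measures how strongly an operator at time $t$ responds to a perturbation at time zero~\cite{LO}. For an open system it also depends on how the environment is treated~\cite{Syzranov,Tuziemski}. Here all operators evolve under the joint system--reservoir Hamiltonian, and we study
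\begin{equation}
C_{A,A'}(t)=\big\langle[A(t),A'(0)]^\dagger[A(t),A'(0)]\big\rangle .
\end{equation}

Ma \emph{et al.}~\cite{Ma} evaluated this quantity for the anisotropic Dicke model in the Holstein--Primakoff (HP) limit~\cite{HP}, with a thermal reservoir of finite correlation time. For two quadratures $r_i,r_j$ they found
\begin{equation}
C^{\rm HP}_{r_i,r_j}=\kappa_{ij}(t)^2,\qquad
C^{\rm HP}_{r_i^2,r_j}=4\kappa_{ij}(t)^2V_{ii}(t).
\label{eq:HP}
\end{equation}
The retarded coefficient $\kappa_{ij}$ is independent of the bath occupation $\nb$, and the variance $V_{ii}$ increases with it. They left open what becomes of this separation once the spin saturates.

Several related results are available. Mean-field limits and large-$N$ expansions of open Dicke models have been established at fixed time~\cite{HeppLieb,Merkli,Carollo}. Lemm and Rademacher~\cite{Lemm} proved a Gaussian limit for out-of-time-order correlators of closed mean-field Bose gases, with an error $N^{-1/2}e^{e^{Ct}}$. Semiclassical theorems reach logarithmic times for closed systems with finitely many degrees of freedom~\cite{BR,DBR}. Near a hyperbolic fixed point, growth rates $2\lambda$ and $\lambda$ were found in Refs.~\cite{Hummel,Xu}. The closest work on the nonlinear regime is that of Steinhuber \emph{et al.}~\cite{Steinhuber}. They obtained the crossover between these rates for closed integrable systems from the leading Wigner--Moyal term, and confirmed it numerically. Recent numerical studies treat scrambling in the anisotropic Dicke model~\cite{Li} and truncated-Wigner dynamics with non-Markovian baths~\cite{TWA}.

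We give a controlled solution of the finite-$N$ problem with memory and temperature. Theorem~\ref{thm:1} approximates every multi-time quadrature correlator, for all couplings, on an interval that includes the saturation of the spin. Theorem~\ref{thm:2} extends Eq.~\eqref{eq:HP} to this regime when one mode is unstable. It proves the $2\lambda\to\lambda$ crossover, with its prefactor, in an open system and without assuming integrability. It also shows that thermal amplification turns into thermal suppression.

The derivation uses Heisenberg--Langevin equations. The picture of an instability as a classical flow with a random seed comes from the theory of superfluorescence and of decaying unstable states~\cite{Haake,Suzuki}. That growing amplitudes behave classically is also familiar~\cite{GuthPi}. What has to be added is control of the operators themselves, since a squared commutator is not determined by the reduced state. For this we adapt Grenier's use of very accurate approximate solutions~\cite{Grenier}, and we measure smoothness by phase-space translations in the spirit of Beals~\cite{Beals}. The estimates are collected in the Appendixes.

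\section{Model}

We take $N$ spins in the sector of total spin $N/2$, and set $n=J_z+N/2$ and $b_N=J_-/\sqrt N$. The Hamiltonian is
\begin{equation}
H_N=\omega_cc^\dagger c+\omega_sn+G(cb_N^\dagger+c^\dagger b_N)+G_r(c^\dagger b_N^\dagger+cb_N),
\end{equation}
with $\omega_c,\omega_s>0$ and real $G,G_r$. The quadratures $\bm r=(X_c,P_c,X_s,P_s)$ are defined by $c=(X_c+iP_c)/\sqrt2$ and $b_N=(X_s+iP_s)/\sqrt2$, so that $[X_s,P_s]=i(1-2n/N)$. The HP model replaces $b_N$ by a boson $b=(X_b+iP_b)/\sqrt2$, and $n$ by $b^\dagger b$.

The reservoir is that of Ref.~\cite{Ma}. It couples through $cB^\dagger+c^\dagger B$, and its free field $B_0(t)$ is Gaussian with
\begin{equation}
\langle B_0(t)B_0^\dagger(s)\rangle=(\nb+1)\beta(t-s),\quad
\langle B_0^\dagger(t)B_0(s)\rangle=\nb\beta(t-s),\quad
\beta(t)=\frac{\Gamma_c\gamma_B}{2}e^{-\gamma_B|t|},
\end{equation}
where $\Gamma_c,\gamma_B>0$. Initially the cavity is empty, $n=0$, and the reservoir is uncorrelated with both. After doubling the reservoir modes~\cite{AW}, this state is a Fock vacuum $\psi$. By a \emph{linear field} we mean a self-adjoint operator that is linear in creation and annihilation operators.

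The interacting reservoir field obeys $iB(t)=y_c(t)-\xi(t)$, where $y_c(t)=\int_0^t\dd s\,\beta(t-s)c(s)$ and $\xi=-iB_0$. Let $Y_{1,2}$ and $\xi_{1,2}$ be the quadratures of $y_c$ and $\xi$. With $\eps=N^{-1/2}$, $g_\pm=G\pm G_r$ and
\begin{equation}
\bm u=(\eps X_c,\eps P_c,\eps X_s,\eps P_s,\eps Y_1,\eps Y_2,2n/N),
\end{equation}
the exact Heisenberg equations are
\begin{align}
\dot u_1&=\omega_cu_2+g_-u_4-u_5+\eps\xi_1,&
\dot u_2&=-\omega_cu_1-g_+u_3-u_6+\eps\xi_2,\nonumber\\
\dot u_3&=\omega_su_4+g_-(1-u_7)u_2,&
\dot u_4&=-\omega_su_3-g_+(1-u_7)u_1,\nonumber\\
\dot u_{5,6}&=\beta(0)u_{1,2}-\gamma_Bu_{5,6},&
\dot u_7&=2g_-u_3u_2-2g_+u_4u_1.
\label{eq:heis}
\end{align}
We abbreviate them as $\dot{\bm u}=M\bm u+Q(\bm u,\bm u)+\eps\bm\xi$. Here $\bm\xi=(\xi_1,\xi_2,0,\dots,0)$, the matrix $M$ is the linear part, and
\begin{equation}
Q(\bm u,\bm u')=(0,\,0,\,-g_-u_7u_2',\,g_+u_7u_1',\,0,\,0,\,2g_-u_3u_2'-2g_+u_4u_1').
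\label{eq:Q}
\end{equation}
The left factor in each term of $Q$ is a spin variable, of operator norm at most 2.

The last row and column of $M$ vanish. Its characteristic polynomial is $z(z+\gamma_B)^2D(z)$, with
\begin{equation}
D(z)=(w^2+\omega_c^2)(z^2+\omega_s^2)+2g_+g_-wz+g_+^2g_-^2-\omega_c\omega_s(g_+^2+g_-^2),
\qquad w=z+\frac{\beta(0)}{z+\gamma_B}.
\label{eq:D}
\end{equation}
We denote by $\lambda\ge0$ the largest real part of an eigenvalue of $M$. Note that $\operatorname{Re}w>0$ whenever $\operatorname{Re}z\ge0$.

\section{Finite-temperature seed construction}

The HP solution is
\begin{equation}
\bm q(t)=e^{Mt}\bm q(0)+\int_0^t\dd s\,e^{M(t-s)}\bm\xi(s),\qquad \bm q(0)=(X_c,P_c,X_b,P_b,0,0,0).
\end{equation}
It defines $i\kappa_{ij}(t)=[q_i(t),q_j(0)]$ and $V_{ii}(t)=\langle q_i(t)^2\rangle$ for $i,j\le4$. Let $\Pi$ be the spectral projector of $M$ onto the eigenvalues with positive real part. We define the \emph{seed} $\bm\zeta$ and the remainder $\bm R$ by
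\begin{equation}
\bm\zeta=\Pi\bm q(0)+\int_0^\infty\dd s\,e^{-Ms}\Pi\bm\xi(s),\qquad
\bm q(t)=e^{Mt}\bm\zeta+\bm R(t).
\label{eq:seed}
\end{equation}
Both consist of linear fields. The remainder is
\begin{equation}
\bm R(t)=e^{Mt}(1-\Pi)\bm q(0)+\int_0^t\dd s\,e^{M(t-s)}(1-\Pi)\bm\xi(s)-\int_t^\infty\dd s\,e^{M(t-s)}\Pi\bm\xi(s),
\end{equation}
so that $\|R_i(t)\psi\|\le C(1+t)^6$.

The components of $\bm\zeta$ commute. To see this, put $\hat{\bm q}=\bm q-(0,0,0,0,\xi_1,\xi_2,0)$. Its entries are the quadratures of $c(t)$, $b(t)$ and $iB(t)$ in the HP model, so their equal-time commutators are constant. The commutators among the entries of $e^{-Mt}\Pi\hat{\bm q}(t)$ therefore tend to zero. These entries converge to those of $\bm\zeta$ in the norm $\|\cdot\,\psi\|$, and the commutator of two linear fields is continuous in that norm. Thus $\bm\zeta$ is an ordinary centered Gaussian random vector. We write $\E$ for its average.

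Let $\Phi(t;\bm v)$ be the solution of the classical equation $\dot{\bm u}=M\bm u+Q(\bm u,\bm u)$ with initial value $\bm v\in\mathbb R^7$. The operators
\begin{equation}
\rho_i(t)=\sqrt N\,\Phi_i\big(t;\bm\zeta/\sqrt N\big)+R_i(t),\qquad i\le4,
\label{eq:rho}
\end{equation}
evolve the seed nonlinearly and leave the remainder linear. They do not commute with each other, and $\rho_i(0)=q_i(0)$. For an observation window $[0,T]$, define
\begin{equation}
\ell=(\ln N+T)\max\{1,\;e^{\lambda T}/\sqrt N\}.
\label{eq:ell}
\end{equation}

\begin{theorem}\label{thm:1}
Fix the model parameters and an integer $p\ge1$. There are constants $a,\eta,N_0>0$ such that, if $N\ge N_0$ and $\ell\le N^\eta$, then
\begin{equation}
\big|\langle r_{i_1}(t_1)\cdots r_{i_p}(t_p)\rangle-\langle\rho_{i_1}(t_1)\cdots\rho_{i_p}(t_p)\rangle\big|
\le\frac{\ell^a}{N}\,e^{\lambda(T+t_1+\dots+t_p)}
\label{eq:thm1}
\end{equation}
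for all $t_1,\dots,t_p\in[0,T]$, in any order.
\end{theorem}

The proof is in Appendixes~\ref{app:A} and~\ref{app:B}. Below, $a$ may increase and $\eta$ may decrease from one statement to the next.

If $\lambda=0$, then $\bm\zeta=0$ and $\rho_i=q_i$. Both formulas in Eq.~\eqref{eq:HP} then hold for the finite spin with error at most $(\ln N+t)^a/N$, for $\ln N+t\le N^\eta$. The power $1/N$ cannot be improved: a direct calculation gives $C_{X_s^2,P_s}(0)=2(1-1/N)^2$, and the HP value is 2.

If $\lambda>0$, the HP occupation becomes comparable to $N$ near the saturation time
\begin{equation}
t_N=\frac{\ln N}{2\lambda}.
\end{equation}
The theorem applies up to $(1+\eta)t_N$. For $T\le t_N+O(1)$, the factor $\ell^a$ is only a power of $\ln N$.

\section{Linear and quadratic squared commutators}

From here on $\lambda>0$, and $\ell$ is evaluated at $T=t$. Define the real vector $\bm\tau_j$ by $[\bm\zeta,q_j(0)]=i\bm\tau_j$. Theorem~\ref{thm:1} implies, for any number of unstable modes and any $p\ge1$,
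\begin{equation}
C_{r_i^p,r_j}(t)=p^2N^{p-1}\,\E\Big[\Phi_i^{2p-2}\,(\bm\tau_j\cdot\nabla\Phi_i)^2\Big]+O\big(\ell^ae^{(2p-1)\lambda t}\big).
\label{eq:general}
\end{equation}
Here $\Phi_i$ and its gradient in $\bm v$ are evaluated at $(t;\bm\zeta/\sqrt N)$. The derivation is in Appendix~\ref{app:C}. The reservoir noise enters only through the covariance of $\bm\zeta$.

Now suppose that $\Pi$ has rank one. Then $\lambda$ is a simple eigenvalue, with right and left eigenvectors $\bm e,\bm l$ normalized by $\bm l\cdot\bm e=1$. We have $\bm\zeta=\zeta\bm e$ and $\bm\tau_j=\tau_j\bm e$, where $(\tau_1,\dots,\tau_4)=(-l_2,l_1,-l_4,l_3)$. The symmetrized noise correlation is $(\nb+\frac12)\beta(t-s)$ in each quadrature, and $\int_0^\infty\!\int_0^\infty\dd s\,\dd s'\,e^{-\lambda(s+s')-\gamma_B|s-s'|}=1/[\lambda(\lambda+\gamma_B)]$. Hence the variance of $\zeta$ is
\begin{equation}
\sigma^2(\nb)=\frac12\sum_{k=1}^4l_k^2+\Big(\nb+\frac12\Big)\chi\,(l_1^2+l_2^2),\qquad
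\chi=\frac{\Gamma_c\gamma_B}{2\lambda(\lambda+\gamma_B)}.
\label{eq:sigma}
\end{equation}
The eigenvalue equation shows that $l_1=l_2=0$ would force $\bm l=0$. Therefore
\begin{equation}
\Theta=\sigma^2(\nb)/\sigma^2(0)>1\qquad\text{for }\nb>0.
\end{equation}

The classical orbits that leave the polarized state form a curve $\bm\phi(y)$, $y\in\mathbb R$, with
\begin{equation}
\lambda y\,\bm\phi'(y)=M\bm\phi+Q(\bm\phi,\bm\phi),\qquad \bm\phi(0)=0,\qquad \bm\phi'(0)=\bm e.
\label{eq:phi}
\end{equation}
For a component with $e_i\ne0$, put $f(y)=\phi_i(y/e_i)$. With $\mathsf z$ a standard normal variable, define
\begin{equation}
\cF_1(v)=\E\big[f'(\sqrt v\,\mathsf z)^2\big],\qquad
\cF_2(v)=\frac1v\,\E\big[f(\sqrt v\,\mathsf z)^2f'(\sqrt v\,\mathsf z)^2\big].
\label{eq:F}
\end{equation}
These functions do not depend on $N$, $t$, $j$ or $\nb$, and $\cF_1(0)=\cF_2(0)=1$.

\begin{theorem}\label{thm:2}
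Let $\Pi$ have rank one and let $e_i\neq0$. For $N\ge N_0$ and $\ell\le N^\eta$,
\begin{align}
C_{r_i,r_j}(t)&=\kappa_{ij}(t)^2\,\cF_1\big(V_{ii}(t)/N\big)+O(\ell^ae^{\lambda t}),
\label{eq:lin}\\
C_{r_i^2,r_j}(t)&=4\kappa_{ij}(t)^2V_{ii}(t)\,\cF_2\big(V_{ii}(t)/N\big)+O(\ell^ae^{3\lambda t}).
\label{eq:quad}
\end{align}
For $p=1,2$, the function $\sqrt{2\pi}\,v^{p-1/2}\cF_p(v)$ increases, as $v\to\infty$, to the finite positive limit
\begin{equation}
I_p=\int_{-\infty}^\infty\dd y\,f(y)^{2p-2}f'(y)^2 .
\label{eq:I}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:C}. In the rest of this section we take $\tau_j\ne0$. At $t=t_N+O(1)$ the relative error in Eqs.~\eqref{eq:lin} and~\eqref{eq:quad} is then $N^{-1/2}$ up to logarithms, while the correction to Eq.~\eqref{eq:HP} is of order one.

\subsection{Linear channel}

Equation~\eqref{eq:seed} gives
\begin{equation}
\kappa_{ij}=e_i\tau_je^{\lambda t}+O(\ell^7),\qquad
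V_{ii}=e_i^2\sigma^2e^{2\lambda t}+O(\ell^{14}e^{\lambda t}).
\label{eq:kV}
\end{equation}
Set $t=\vartheta t_N$ and let $N\to\infty$. For $0<\vartheta<1$ we have $V_{ii}/N\to0$, and the linear signal has its temperature-independent HP value. For $1<\vartheta<1+\eta$ we have $V_{ii}/N\to\infty$, and Theorem~\ref{thm:2} gives
\begin{equation}
C_{r_i,r_j}(t)\sim\frac{I_1|e_i|\tau_j^2}{\sqrt{2\pi}}\;\frac{N^{1/2}e^{\lambda t}}{\sigma(\nb)} .
\label{eq:late1}
\end{equation}
The growth rate has dropped from $2\lambda$ to $\lambda$. The signal now comes from the rare seeds, $|\zeta|\lesssim\sqrt Ne^{-\lambda t}$, that have not yet left the polarized state. This is the leaking mechanism of Ref.~\cite{Steinhuber}. A hotter reservoir broadens the seed distribution and makes such seeds rarer.

\subsection{Quadratic channel}

For $0<\vartheta<1$ the quadratic signal is proportional to $\sigma^2(\nb)e^{4\lambda t}$. For $1<\vartheta<1+\eta$ it becomes
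\begin{equation}
C_{r_i^2,r_j}(t)\sim\frac{4I_2|e_i|\tau_j^2}{\sqrt{2\pi}}\;\frac{N^{3/2}e^{\lambda t}}{\sigma(\nb)} .
\label{eq:late2}
\end{equation}
The covariance prefactor has saturated, and the remaining factor $\kappa_{ij}^2$ undergoes the same $2\lambda\to\lambda$ change as the linear signal. The dependence on temperature is therefore
\begin{equation}
\lim_{N\to\infty}\frac{C_{r_i^p,r_j}(\vartheta t_N)\big|_{\nb}}{C_{r_i^p,r_j}(\vartheta t_N)\big|_{\nb=0}}=
\begin{cases}
\Theta^{\,p-1},&0<\vartheta<1,\\
\Theta^{-1/2},&1<\vartheta<1+\eta,
\end{cases}
\qquad p=1,2.
\label{eq:reversal}
\end{equation}
The first line is the thermal amplification of Ref.~\cite{Ma}. The second line shows that it reverses.

Through the crossover, Eqs.~\eqref{eq:lin}, \eqref{eq:quad} and~\eqref{eq:kV} give one rule for both channels, valid within the stated errors:
\begin{equation}
C(t)\big|_{\nb}\simeq\frac1\Theta\;C\Big(t+\frac{\ln\Theta}{2\lambda}\Big)\Big|_{\nb=0}.
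\label{eq:shift}
\end{equation}
The zero-temperature curve thus determines the curve at every occupation.

\section{Role of the bath memory}

The hypotheses of Theorem~\ref{thm:2} can be verified for the Dicke coupling $G_r=G$. Put $g=2G$ and assume $\gamma_B\ge\Gamma_c/2$, which includes the values $\Gamma_c=0.05$ and $\gamma_B=0.5,50$ used in Ref.~\cite{Ma}. The equation $D(z)=0$ reads
\begin{equation}
(w^2+\omega_c^2)(z^2+\omega_s^2)=\omega_c\omega_sg^2 .
\label{eq:dicke}
\end{equation}
Suppose $\operatorname{Re}z\ge0$ and $\operatorname{Im}z>0$. Then $\operatorname{Im}w=(1-\beta(0)/|z+\gamma_B|^2)\operatorname{Im}z>0$, so the first factor has argument in $(0,\pi)$. The second factor vanishes or has argument in $[0,\pi]$. Their product cannot be positive, so for $g\neq0$ all roots with $\operatorname{Re}z\ge0$ are real. For real $z>0$ the left side has a positive derivative. There is consequently exactly one unstable root, and it is simple, when
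\begin{equation}
g^2>g_c^2=\frac{\omega_s}{\omega_c}\Big(\omega_c^2+\frac{\Gamma_c^2}{4}\Big).
\end{equation}
This coincides with the Markovian superradiant threshold~\cite{Dimer}. For $g^2\le g_c^2$ we have $\lambda=0$.

Above threshold, with $w=w(\lambda)$, the first four components of the eigenvectors are
\begin{equation}
\bm e\propto\Big(1,\frac w{\omega_c},\frac{-g\omega_s}{\lambda^2+\omega_s^2},\frac{-g\lambda}{\lambda^2+\omega_s^2}\Big),\qquad
\bm l\propto\Big(w,\omega_c,-\frac{\lambda(w^2+\omega_c^2)}{g\omega_s},-\frac{w^2+\omega_c^2}{g}\Big).
\end{equation}
None vanishes, so Eqs.~\eqref{eq:lin}--\eqref{eq:shift} hold for all $i,j$. Equation~\eqref{eq:dicke} gives $l_3^2+l_4^2=(\omega_c/\omega_s)(l_1^2+l_2^2)$, and hence
\begin{equation}
\Theta=1+\frac{2\nb\,\chi}{1+\omega_c/\omega_s+\chi}.
\label{eq:Theta}
\end{equation}

Lowering $\gamma_B$ lowers $w(z)$ at each $z>0$, so it raises $\lambda$. By Eq.~\eqref{eq:dicke} it then lowers $w(\lambda)$, and with it $\chi=w(\lambda)/\lambda-1$. A longer memory therefore brings saturation forward and strictly reduces $\Theta$ for $\nb>0$. As $g^2\downarrow g_c^2$ we have $\chi\to\infty$ and $\Theta\to2\nb+1$. In that limit, taken after $N\to\infty$, raising $\nb$ from 0 to 1 triples the quadratic signal before $t_N$ and divides it by $\sqrt3$ after $t_N$.

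The onset of saturation is also explicit. Take $r_i=X_c$ and normalize $e_1=1$. At order $y^2$, Eq.~\eqref{eq:phi} gives $\phi_7=g^2y^2/(\lambda^2+\omega_s^2)+\cdots$. At order $y^3$ it gives $f(y)=y-\nu_3y^3+O(y^5)$, so that
\begin{equation}
\cF_1=1-6\nu_3v+O(v^2),\qquad \cF_2=1-24\nu_3v+O(v^2),\qquad
\nu_3=\frac{\omega_c\omega_sg^4}{(\lambda^2+\omega_s^2)D(3\lambda)}>0 .
\end{equation}

\section{Role of the counter-rotating coupling}

For $G_r=G$ above threshold, $D$ has no imaginary root. The rank-one property therefore persists for $G_r$ near $G$, and so does the reversal~\eqref{eq:reversal}.

A different instability appears when $G_r$ dominates. For $G=0$, $D(z)$ is the product of $(w+i\omega_c)(z-i\omega_s)-G_r^2$ and the same expression with both frequencies reversed. A root of the first factor obeys
\begin{equation}
z-i\omega_s=\frac{G_r^2}{w+i\omega_c}.
\end{equation}
For $G_r\neq0$ the right side has a positive real part on the imaginary axis, so no root lies there. For small $G_r$, the root near $i\omega_s$ is in the right half-plane and the other two are in the left. By continuity $\Pi$ has rank two for every $G_r\ne0$, and also for sufficiently small $G$. This is the counter-lasing instability~\cite{Shchadilova,Stitely}, here with memory.

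It occurs even when the margins $\omega_c\omega_s-g_\pm^2$, which define the stable region in Ref.~\cite{Ma}, are both positive. The condition for the HP formulas to last beyond logarithmic times in Theorem~\ref{thm:1} is instead $\lambda=0$. In the counter-lasing region the signal through $t_N$ is given by Eq.~\eqref{eq:general}, with a two-dimensional Gaussian average.

\section{Discussion and conclusion}

The separation of propagation from fluctuations is not confined to the Gaussian theory. For one unstable mode, the retarded factor $\kappa_{ij}^2$ is unchanged by spin saturation, and the whole nonlinear correction is a function of $V_{ii}/N$. The thermal conclusions of the HP theory do change. The linear signal becomes temperature dependent, and the quadratic signal is suppressed where the HP theory predicts amplification. With several unstable modes, the same problem reduces to a finite-dimensional Gaussian average over classical trajectories.

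The results have definite limits. The exponent $\eta$ is positive but small, and we do not reach the time $2t_N$ up to which Ref.~\cite{Steinhuber} expects the $e^{\lambda t}$ law in closed systems. The constants are not uniform as the instability threshold is approached. For $\lambda=0$ the error is absolute, so it does not resolve exponentially small tails of the signal.

\appendix

\section{Classical flow and stability}
\label{app:A}

In the Appendixes, $C$ denotes constants that are independent of $N$ and $T$. They may depend on the model parameters and on the order of a correlator or derivative. Norms of vectors are maxima over entries, and operator integrals are strong integrals. We take $N_0$ large, so that $\ell$ exceeds any given constant. We take $\eta$ small, so that $\eps\ell^C\le1$ for the finitely many exponents that occur. We use repeatedly
\begin{equation}
1+T\le\ell,\qquad \ln N\le\ell,\qquad \eps e^{\lambda T}\le\ell,\qquad \|e^{Mt}\|\le C\ell^5e^{\lambda t}\quad(0\le t\le T).
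\end{equation}

\begin{lemma}\label{lem:1}
(i) For all $\bm v\in\mathbb R^7$ and $t\ge0$, we have $|\Phi(t;\bm v)|\le C(1+|\bm v|)$ and $|\partial_{\bm v}^\alpha\Phi|\le e^{C(1+|\bm v|)(1+t)}$.

(ii) Let $\bm v$ be a real vector, or a vector of commuting self-adjoint operators, with $\|\bm v\|\le\eps\ell^3$. Put $\bm u_0(t)=\Phi(t;\bm v)$, and let $\mathcal G(t,s)$ be the propagator of $\dot{\bm y}=M\bm y+Q(\bm u_0,\bm y)+Q(\bm y,\bm u_0)$ on bounded operators. There is a constant $a_0$ such that, for $0\le s\le t\le T$,
\begin{equation}
\|\bm u_0(t)\|\le\min\{C,\;\ell^{17}\eps e^{\lambda t}\},\qquad
\|\mathcal G(t,s)\|\le\ell^{a_0}e^{\lambda(t-s)}.
\end{equation}
For real $\bm v$ and $|\alpha|\ge1$, we also have $|\partial^\alpha_{\bm v}\Phi(t;\bm v)|\le\ell^Ce^{|\alpha|\lambda t}$.
\end{lemma}

\begin{proof}
(i) The classical flow conserves $2(u_3^2+u_4^2)+(1-u_7)^2$, which bounds the spin variables. The variables $u_1,u_2,u_5,u_6$ obey a linear system driven by the spin. Its eigenvalues solve $w(z)=\pm i\omega_c$ and so have negative real parts. This gives the first bound. The second follows by induction from the variational equations, whose coefficients are at most $C(1+|\bm v|)$.

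(ii) By the spectral theorem it suffices to bound $\bm u_0$ for real $\bm v$. Let $t_*$ be the largest time in $[0,T]$ with $\eps e^{\lambda t_*}\le\ell^{-16}$. Suppose that $t\le t_*$ and that $|\bm u_0(s)|\le\ell^9\eps e^{\lambda s}$ on $[0,t]$. Duhamel's formula gives
\[
|\bm u_0(t)|\le C\ell^5e^{\lambda t}\big(\eps\ell^3+\ell\cdot\ell^{18}\eps\,\ell^{-16}\big)<\ell^9\eps e^{\lambda t}.
\]
By continuity this bound holds on $[0,t_*]$, where it implies $|\bm u_0|\le\ell^{-7}$. For $t>t_*$, part (i) gives $|\bm u_0|\le C\le\ell^{17}\eps e^{\lambda t}$.

On $[0,t_*]$, Gr\"onwall's inequality gives
$\|\mathcal G(t,s)\|\le C\ell^5e^{\lambda(t-s)}\exp(C\ell^5\ell^{-7}T)\le\ell^6e^{\lambda(t-s)}$.
If $t_*<T$, then $\lambda>0$ and $T-t_*\le17\lambda^{-1}\ln\ell$. On this last interval the coefficients are bounded by $C$, which costs a further factor $\ell^C$.

The first derivative of $\Phi$ is $\mathcal G(t,0)$. Each higher derivative solves the linearized equation with a source that is bilinear in lower derivatives, and the last claim follows by induction.
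\end{proof}

We now perturb the inhomogeneous term in the integral equation
\begin{equation}
\bm u(t)=\bm h(t)+\int_0^t\dd s\,e^{M(t-s)}Q(\bm u(s),\bm u(s)).
\label{eq:volterra}
\end{equation}

\begin{lemma}\label{lem:2}
Let $\bm v,\bm u_0$ be as in Lemma~\ref{lem:1}(ii), and put $a_1=a_0+20$. Let $\bm h=e^{Mt}\bm v+\bm k(t)$, where $\bm k$ is strongly continuous and
\[
\|\bm k(t)\|\le\eps(L+\nu e^{\lambda t}),\qquad L\ge1,\qquad \delta:=\eps L^2+\nu\le\ell^{-2a_1-1}.
\]
The entries of $\bm k$ need not commute or be self-adjoint. Then Eq.~\eqref{eq:volterra} has a unique bounded solution on $[0,T]$, and
\begin{equation}
\|\bm u(t)\|\le C,\qquad \|\bm u(t)-\bm u_0(t)-\bm k(t)\|\le\ell^{a_1}\delta\,\eps e^{\lambda t}.
\end{equation}
If $\bm h$ depends holomorphically on a parameter, so does $\bm u$.
\end{lemma}

\begin{proof}
A local solution exists by contraction. The difference $\bm y=\bm u-\bm u_0-\bm k$ is norm continuous and satisfies
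\[
\bm y(t)=\int_0^t\dd s\,\mathcal G(t,s)\big[Q(\bm u_0,\bm k)+Q(\bm k,\bm u_0)+Q(\bm k+\bm y,\bm k+\bm y)\big].
\]
As long as $\|\bm y(s)\|\le\ell^{a_1}\delta\eps e^{\lambda s}$, we have
\[
e^{-\lambda s}\|\bm u_0\|\|\bm k\|\le\ell^{18}\eps\delta,\qquad
e^{-\lambda s}\|\bm k\|^2\le2\ell\eps\delta,\qquad
e^{-\lambda s}\|\bm y\|^2\le\eps\delta .
\]
Hence $\|\bm y(t)\|\le C\ell^{a_0+19}\delta\eps e^{\lambda t}$, which improves the assumed bound. The bound thus persists, and $\|\bm y\|,\|\bm k\|\le1$. The solution extends to $[0,T]$ in finitely many contraction steps of uniform length. Each step is a uniform limit of Picard iterates and preserves holomorphy.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}
\label{app:B}

The exact solution is not small in operator norm, so Lemma~\ref{lem:2} does not apply to it. We apply the lemma to truncated data, and show that the truncation has almost no effect on correlators.

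\subsection{Common Hilbert space}

Identify the spin states with the levels $\hat n=b^\dagger b\le N$ of the boson $b$, and put $\bm J=0$ on the higher levels. The spin algebra and Eq.~\eqref{eq:heis} remain valid. The physical sector is invariant and contains $\psi$, so no correlator changes. In this representation
\begin{equation}
n=Ng_0(\hat n/N),\qquad b_N=g_1(\hat n/N)\,b,\qquad b_N^\dagger=g_1\big((\hat n-1)/N\big)\,b^\dagger .
\label{eq:embed}
\end{equation}
Here $g_1(x)=\sqrt{\max(1-x,0)}$, while $g_0(x)=x$ for $x\le1$ and $g_0(x)=1/2$ for $x>1$.

Let $\mathcal N$ be the total number operator and $\mathcal D=\bigcap_k\operatorname{Dom}\mathcal N^k$. In the interaction picture of the reservoir, the Hamiltonian changes $\mathcal N$ by at most two and is bounded by $C(\mathcal N+1)$, uniformly in $N$ and $t$. Its commutator with $(\mathcal N+1)^{2k}$ is therefore bounded by $C(\mathcal N+1)^{2k}$. By the standard Gr\"onwall argument, the propagator and its inverse preserve $\mathcal D$ and increase $\|(\mathcal N+1)^k\cdot\|$ by at most $e^{Ct}$. In particular,
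\begin{equation}
\|r_{i_1}(t_1)\cdots r_{i_k}(t_k)\psi\|\le e^{C\ell}\qquad(k\le p).
\label{eq:crude}
\end{equation}
On $\mathcal D$, the exact solution obeys Eq.~\eqref{eq:volterra} with
\begin{equation}
\bm h(t)=\eps\big[e^{Mt}\bm\zeta+\bm R(t)+e^{Mt}\bm\Delta\big],\qquad
\bm\Delta=(0,0,X_s-X_b,P_s-P_b,0,0,2\eps n).
\label{eq:h}
\end{equation}

\subsection{Smooth operators}

Let $\zeta_\mu$ be the coordinates of $\bm\zeta$ in a real basis of the range of $\Pi$, and put $a_2=2a_1+8$. Let $\cK$ consist of the $\zeta_\mu$ and of all linear fields $K$ with $\|K\psi\|\le\ell^{-a_2}$. Linear fields obey $|[K,K']|\le2\|K\psi\|\|K'\psi\|$, and the $\zeta_\mu$ commute. Thus
\begin{equation}
|[K,K']|\le C\ell^{-a_2}\qquad(K,K'\in\cK).
\label{eq:small}
\end{equation}

Let $\cA$ be the set of bounded operators $A$ for which every function $x\mapsto e^{ixK}Ae^{-ixK}$, $K\in\cK$, extends holomorphically to $|\operatorname{Im}x|<2$ with a common bound. The smallest such bound is $\|A\|_\cA$, and it makes $\cA$ a Banach algebra. Continue the identity $e^{ixK}A\psi=(e^{ixK}Ae^{-ixK})e^{ixK}\psi$ to $x=\pm i$. Since $K$ is Gaussian in $\psi$ with bounded variance, we obtain
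\begin{equation}
\|e^{|K|}A\psi\|\le C\|A\|_\cA\qquad(K\in\cK).
\label{eq:tail}
\end{equation}
In particular, $A\psi$ is in the domain of every power of every linear field.

For an operator $E$ defined on these vectors, put
\begin{equation}
\|E\|_*=\sup\{\|EA\psi\|:\|A\|_\cA\le1\}.
\end{equation}
For bounded $F$ and $A\in\cA$, it satisfies
\begin{equation}
\|FEA\|_*\le\|F\|\,\|E\|_*\,\|A\|_\cA .
\label{eq:module}
\end{equation}
We call $E$ \emph{negligible} if $\|E\|_*\le e^{C\ell-\ell^2/2}$.

\subsection{Truncated data}

Put $Z=\ell^2$. Let $\theta(x)$ be the average of $\max\{-Z,\min\{Z,x+\mathsf z\}\}$ over a standard normal $\mathsf z$. This Gaussian convolution is entire, and for real $x,y$
\begin{equation}
|\theta(x+iy)|\le Ze^{y^2/2},\qquad |\theta'(x+iy)|\le e^{y^2/2},\qquad
|\theta(x)-x|+|\theta(x)^2-x^2|\le CZe^{|x|-Z/2}.
\label{eq:theta}
\end{equation}
The last bound follows from $|\theta(x)-x|\le\E\max\{|x+\mathsf z|-Z,0\}\le Ce^{(|x|-Z)/2}$.

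Put $W=\ell^{a_2+7}$. If $K$ is one of $R_i(t)$, $X_b$, $P_b$, then $K/W\in\cK$. Define
\begin{equation}
\tilde\zeta_\mu=\theta(\zeta_\mu),\qquad \tilde K=W\theta(K/W).
\end{equation}
Conjugation by $e^{ixK'}$, with $K'\in\cK$, shifts each argument of $\theta$ by $x$ times a real number of size at most $C\ell^{-a_2}$. Hence $\|\tilde\zeta_\mu\|_\cA\le CZ$ and $\|\tilde K\|_\cA\le CWZ$. By Eqs.~\eqref{eq:tail} and~\eqref{eq:theta}, the differences $\zeta_\mu-\tilde\zeta_\mu$, $K-\tilde K$ and $K^2-\tilde K^2$ are negligible.

For the spin, put $\tilde b=(\tilde X_b+i\tilde P_b)/\sqrt2$ and $\tilde n=(\tilde X_b^2+\tilde P_b^2-1)/2$. Then $b-\tilde b$, $b^\dagger-\tilde b^\dagger$ and $\hat n-\tilde n$ are negligible. Define $\tilde{\bm\Delta}$ by replacing $\hat n,b,b^\dagger,X_b,P_b$ with their truncations in Eqs.~\eqref{eq:embed} and~\eqref{eq:h}, using the power series of $g_0,g_1$ at zero. Then
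\begin{equation}
\|\tilde\Delta_{3,4}\|_\cA\le C\eps^2(WZ)^3,\qquad \|\tilde\Delta_7\|_\cA\le C\eps(WZ)^2 .
\label{eq:Delta}
\end{equation}

To see that $\bm\Delta-\tilde{\bm\Delta}$ is negligible, take $m=0$ or $1$, real $x\ge-1/4$, and complex $|y|\le1/4$. The quotient $[g_m(x)-g_m(y)]/(x-y)$ is holomorphic in $y$ and bounded uniformly in $x$. Cauchy's estimate gives
\begin{equation}
g_m(x)-g_m(y)=\sum_{k\ge0}c_k(x)\,(x-y)\,y^k,\qquad \sup_x|c_k(x)|\le C4^k .
\end{equation}
All functions of $x$ stand to the left of all powers of $y$. The identity therefore holds for the noncommuting operators $x=\hat n/N$ and $y=\tilde n/N$, and also with $1/N$ subtracted from both. Since $\|y\|_\cA\le1/8$, Eq.~\eqref{eq:module} shows that $g_m(x)-g_m(y)$ is negligible. So is
\[
g_1(x)b-g_1(y)\tilde b=g_1(x)(b-\tilde b)+[g_1(x)-g_1(y)]\tilde b,
\]
and likewise for $b^\dagger$.

Let $\tilde{\bm h}$ be Eq.~\eqref{eq:h} with $\tilde{\bm\zeta},\tilde{\bm R},\tilde{\bm\Delta}$ in place of $\bm\zeta,\bm R,\bm\Delta$. It is strongly continuous in $t$, and $\bm h-\tilde{\bm h}$ is negligible uniformly on $[0,T]$.

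\subsection{Truncated solution}

Apply Lemma~\ref{lem:2} with $\bm v=\eps\tilde{\bm\zeta}$ and with $\tilde{\bm h}$ conjugated by $e^{ixK}$, $K\in\cK$. The real part of $x$ gives a unitary conjugation, so it suffices to estimate imaginary $x$ with $|x|<2$. By Eqs.~\eqref{eq:small} and~\eqref{eq:theta}, the conjugation changes $\tilde{\bm\zeta}$ by at most $C\ell^{-a_2}$. Using also Eq.~\eqref{eq:Delta}, we may take
\[
L=\ell^{a_2+10},\qquad \nu=\ell^{6-a_2}=\ell^{-2a_1-2}.
\]
The hypothesis on $\delta$ holds for small $\eta$. The solution is bounded and holomorphic in $x$. For real $x$, uniqueness identifies it with the conjugated solution $\tilde{\bm u}$ for the data $\tilde{\bm h}$. The same argument applies to $\bm u_0(t)=\Phi(t;\eps\tilde{\bm\zeta})$. Therefore
\begin{equation}
\|\tilde{\bm u}(t)\|_\cA+\|\bm u_0(t)\|_\cA\le C .
\label{eq:Abound}
\end{equation}

At $x=0$ we may take $\nu=\ell^C\eps^2$, so $\delta\le\ell^C\eps$. Lemmas~\ref{lem:1} and~\ref{lem:2} then give
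\[
\|\tilde{\bm u}-\bm u_0\|\le\ell^C\eps,\qquad
\|\tilde u_7-u_{0,7}\|\le\ell^C\eps^2e^{\lambda t},\qquad
\|\tilde{\bm u}\|\le\ell^C\eps e^{\lambda t}.
\]
Integrating the equation for $u_{0,7}$, which starts at zero, gives $\|u_{0,7}\|\le\ell^C\eps^2e^{2\lambda t}$. The first six entries of $Q$ contain only $u_7u_1$ and $u_7u_2$, and
\[
\tilde u_7\tilde u_k-u_{0,7}u_{0,k}=(\tilde u_7-u_{0,7})\tilde u_k+u_{0,7}(\tilde u_k-u_{0,k})=O(\ell^C\eps^3e^{2\lambda t}).
\]
Insert this once more in Eq.~\eqref{eq:volterra}. With $\tilde r_i=\tilde u_i/\eps$ and $\tilde\rho_i=u_{0,i}/\eps+\tilde R_i$, we get, for $i\le4$,
\begin{equation}
\|\tilde r_i(t)-\tilde\rho_i(t)\|\le\ell^C\eps^2e^{2\lambda t},\qquad
\|\tilde r_i(t)\|+\|\tilde\rho_i(t)\|\le\ell^Ce^{\lambda t}.
\label{eq:norm}
\end{equation}

\subsection{Removing the truncation}

The spin entries of the exact solution $\bm u$ are bounded. Solving the linear equations for the other entries shows that each is a linear field plus a bounded self-adjoint operator. Hence $\bm u(t)$ is defined on the vectors $A\psi$, and $\sup_{t\le T}\|\bm u(t)\|_*<\infty$. Equation~\eqref{eq:volterra} holds on these vectors too. Indeed, pair it with a vector of $\mathcal D$ and move all operators onto that vector. The resulting identity extends by continuity to the whole Hilbert space, and on $A\psi$ the operators can be moved back.

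The difference $\bm E=\bm u-\tilde{\bm u}$ thus obeys
\[
\bm E(t)=\bm h(t)-\tilde{\bm h}(t)+\int_0^t\dd s\,e^{M(t-s)}\big[Q(\bm u,\bm E)+Q(\bm E,\tilde{\bm u})\big].
\]
By Eq.~\eqref{eq:Q}, in the first term $\bm E$ is multiplied on the left by an exact spin variable, of norm at most 2. In the second it is multiplied on the right by an element of $\cA$. Equations~\eqref{eq:module} and~\eqref{eq:Abound} give
\[
\|\bm E(t)\|_*\le\|\bm h(t)-\tilde{\bm h}(t)\|_*+C\int_0^t\dd s\,e^{C(t-s)}\|\bm E(s)\|_* .
\]
Gr\"onwall's inequality costs only a factor $e^{C\ell}$, so $r_i-\tilde r_i$ is negligible.

Abbreviate $r_{(k)}=r_{i_k}(t_k)$. Telescoping gives
\begin{equation}
\langle r_{(1)}\cdots r_{(p)}\rangle-\langle\tilde r_{(1)}\cdots\tilde r_{(p)}\rangle
=\sum_{k=1}^p\big\langle r_{(k-1)}\cdots r_{(1)}\psi\,\big|\,(r_{(k)}-\tilde r_{(k)})\,\tilde r_{(k+1)}\cdots\tilde r_{(p)}\psi\big\rangle .
\label{eq:telescope}
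\end{equation}
By Eqs.~\eqref{eq:crude} and~\eqref{eq:Abound}, this is at most $e^{C\ell-\ell^2/2}$.

The same bound holds with $\rho,\tilde\rho$ in place of $r,\tilde r$. Two facts are needed. First,
\[
|\Phi(t;\eps\bm\zeta)-\Phi(t;\eps\tilde{\bm\zeta})|\le e^{C\ell-Z/2}\sum_\mu e^{|\zeta_\mu|}.
\]
For $\max_\mu|\zeta_\mu|\le Z$ this follows from the derivative bound in Lemma~\ref{lem:1}(i) and Eq.~\eqref{eq:theta}. Otherwise it follows from $|\Phi|\le C(1+|\bm v|)$. Hence $\rho_i-\tilde\rho_i$ is negligible.

Second, in a product of the $\rho_i$ we can move every $R$ to the right, using $[R,F(\bm\zeta)]=\sum_\mu[R,\zeta_\mu]\partial_\mu F$. This leaves terms $F(\bm\zeta)R\cdots R\psi$, with $|F|\le e^{C\ell+C|\bm\zeta|}$ by Lemma~\ref{lem:1}(i). The vector $R\cdots R\psi$ has norm at most $\ell^C$ and contains at most $p$ quanta, so $\bm\zeta$ has Gaussian tails in it. This gives the analog of Eq.~\eqref{eq:crude}.

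Finally, Eq.~\eqref{eq:norm} bounds $\|\tilde r_{(1)}\cdots\tilde r_{(p)}-\tilde\rho_{(1)}\cdots\tilde\rho_{(p)}\|$ by $\ell^C\eps^2e^{\lambda(T+t_1+\dots+t_p)}$. The two truncation errors are smaller than $\eps^2$ for large $N$, because $\ell\ge\ln N$. This proves Theorem~\ref{thm:1}. \qed

\section{Evaluation of the squared commutators}
\label{app:C}

\subsection{Proof of Eq.~\eqref{eq:general}}

The quantity $C_{r_i^p,r_j}$ is a sum of four correlators, each with $2p$ factors at time $t$ and two at time zero. Theorem~\ref{thm:1} replaces it by $\|[\rho_i(t)^p,q_j(0)]\psi\|^2$, with error
$\ell^a\eps^2e^{(2p+1)\lambda t}\le\ell^{a+2}e^{(2p-1)\lambda t}$.

Write $\rho_i=F(\bm\zeta)+R_i$, where $F=\sqrt N\Phi_i(t;\eps\bm\zeta)$. Then
\[
[\rho_i(t),q_j(0)]=i\,\bm\tau_j\cdot\nabla F+[R_i(t),q_j(0)],
\]
and the last term is a number of size at most $\ell^7$. For $\max_\mu|\zeta_\mu|\le Z$, Lemma~\ref{lem:1}(ii) and $\eps e^{\lambda t}\le\ell$ bound $F$ and each of its derivatives by $\ell^Ce^{\lambda t}$. The complementary region contributes at most $e^{C\ell-Z^2/C}$, by the Gaussian tails noted above.

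Expand the commutator with $\rho_i^p$ and move each $R_i$ to the right. Every term that involves $R_i$ has at most $p-1$ factors of size $e^{\lambda t}$. Therefore
\begin{equation}
\big\|[\rho_i(t)^p,q_j(0)]\psi-ipF^{p-1}(\bm\tau_j\cdot\nabla F)\psi\big\|\le\ell^Ce^{(p-1)\lambda t}.
\label{eq:comm}
\end{equation}
The second vector has norm at most $\ell^Ce^{p\lambda t}$. Taking squared norms proves Eq.~\eqref{eq:general}.

\subsection{Proof of Theorem~\ref{thm:2}}

We first construct $\bm\phi$. The coefficients of $\bm\phi=\sum_{k\ge1}\bm\phi_{(k)}y^k$ are determined by $\bm\phi_{(1)}=\bm e$ and
\[
(k\lambda-M)\bm\phi_{(k)}=\sum_{m=1}^{k-1}Q(\bm\phi_{(m)},\bm\phi_{(k-m)}),\qquad k\ge2.
\]
The inverses $(k\lambda-M)^{-1}$ are uniformly bounded. The coefficients are therefore dominated by $C^k$ times the Catalan numbers, and the series converges near zero. The relation
\begin{equation}
\bm\phi(ye^{\lambda t})=\Phi(t;\bm\phi(y))
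\label{eq:conj}
\end{equation}
extends it smoothly to all real $y$. By Lemma~\ref{lem:1}(i), $\bm\phi$ is bounded. By Eq.~\eqref{eq:phi}, each $(y\partial_y)^k\bm\phi$ is a polynomial in $\bm\phi$. Consequently
\begin{equation}
|f^{(k)}(y)|\le C(1+|y|)^{-k}\qquad(k\ge0).
\label{eq:decay}
\end{equation}
This needs no information about where the orbit eventually goes.

Together with $f'(0)=1$, Eq.~\eqref{eq:decay} shows that $0<I_p<\infty$. The identity
\[
\sqrt{2\pi}\,v^{p-1/2}\cF_p(v)=\int\dd y\,f(y)^{2p-2}f'(y)^2e^{-y^2/2v}
\]
and monotone convergence give the last statement of the theorem.

Next take $|y|\le\eps Z$. The initial values $y\bm e$ and $\bm\phi(y)$ differ by $O(y^2)$, and their $y$-derivatives differ by $O(y)$. Apply the mean-value theorem, with the bounds of Lemma~\ref{lem:1}(ii) on the first two derivatives of $\Phi$, and use Eq.~\eqref{eq:conj}. For $|\zeta|\le Z$, the function $F(\zeta)=\sqrt N\Phi_i(t;\eps\zeta\bm e)$ then satisfies
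\[
F=\sqrt N\phi_i(\eps\zeta e^{\lambda t})+O(\ell^C),\qquad
\partial_\zeta F=e^{\lambda t}\phi_i'(\eps\zeta e^{\lambda t})+O(\ell^C).
\]
Substitute this in Eq.~\eqref{eq:general}, and put $\Psi_p(v)=v^{p-1}\cF_p(v)$. The result is
\begin{equation}
C_{r_i^p,r_j}=p^2(e_i\tau_je^{\lambda t})^2N^{p-1}\Psi_p\big(e_i^2\sigma^2e^{2\lambda t}/N\big)+O(\ell^Ce^{(2p-1)\lambda t}).
\label{eq:last}
\end{equation}

It remains to insert the exact $\kappa_{ij}$ and $V_{ii}$ from Eq.~\eqref{eq:kV}. Since $\Psi_p(v)\le Cv^{p-1}$, replacing $(e_i\tau_je^{\lambda t})^2$ by $\kappa_{ij}^2$ stays within the error. The functions $\Psi_1,\Psi_2$ are Lipschitz, by Eq.~\eqref{eq:decay} and the identity $\partial_v\E H(\sqrt v\,\mathsf z)=\frac12\E H''(\sqrt v\,\mathsf z)$. Replacing their argument by $V_{ii}/N$ therefore changes Eq.~\eqref{eq:last} by at most $\ell^CN^{p-2}e^{3\lambda t}$. For $p=1$ this is at most $\ell^{C+2}e^{\lambda t}$, and for $p=2$ it is $\ell^Ce^{3\lambda t}$. This proves Eqs.~\eqref{eq:lin} and~\eqref{eq:quad}. \qed

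Relative to the right sides of Eqs.~\eqref{eq:late1} and~\eqref{eq:late2}, these errors are at most $\ell^CN^{-1/2}$, which tends to zero for small $\eta$. For $0<\vartheta<1$, the relative errors are $(\ln N)^CN^{-\vartheta/2}$. This justifies both limits in Eq.~\eqref{eq:reversal}.

\end{document}
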